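# The optimal infinite tower of vector mesons and the allowed region of the gluon condensate and the heavy-quark mass

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is shown that, for a given quark mass, a given nonzero gluon condensate and finitely many measured resonances, exactly one positive spectral function approaches the operator product expansion (OPE) fastest at large $Q^2$. It is an infinite tower of narrow mesons. It contains the measured resonances exactly, matches the OPE to all orders in $1/Q^2$, and obeys asymptotically the width law postulated by Geshkenbein and Morgunov. The best accuracy attainable on a half-line $Q^2\ge Q_0^2$ is found with its exact exponent, both for large $Q_0$ and for heavy quarks. The corresponding allowed region of the mass and the condensate is obtained.

## 1 Introduction

The condensate $G=\langle(\alpha_s/\pi)G^a_{\mu\nu}G^a_{\mu\nu}\rangle$ gives the leading power correction to heavy-quark correlators. Shifman, Vainshtein and Zakharov [1] used a few resonances and a plateau and found

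$$G=0.012\ {\rm GeV}^4. \tag{1}$$

Geshkenbein and Morgunov [2] replaced the plateau by infinitely many mesons, with electronic widths given by the ansatz

$$\Gamma_j^{ee}=\frac{2\alpha^2}{9\pi}R^{PT}(M_j^2)\frac{dM_j}{dj}. \tag{2}$$

After adjusting the measured masses and widths, they reproduced the condensate term to 3% for the $J/\psi$ family and 9% for the $\Upsilon$ family. A tolerance of 20% gave

$$0.04\le G\le0.105\ {\rm GeV}^4. \tag{3}$$

Later moment analyses include higher orders in $\alpha_s$ [3–6]. Ref. [3], for example, finds $G=0.009\pm0.007\ {\rm GeV}^4$.

Infinite towers have also been studied further. Regge models match finitely many OPE coefficients [7]. Migdal's Padé construction [8,9] is the closest work to ours. It gives a tower with an exponentially small remainder, but it contains a free infrared length, and its positivity relies on an input with a positive spectral density. The condensate term has no such density. Positivity and error corridors also give bounds from given Euclidean data [10–13]. To our knowledge, none of these works finds the best accuracy with which a positive spectrum can satisfy the OPE, or the spectrum that attains it. This paper does both.

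The paper proceeds as follows.

In section 2 we define a critical length $\ell_*$ in terms of the quark mass $m$, the condensate and the measured resonances.

In section 3 we show that the fastest possible approach to the OPE is $e^{-2\ell_*Q}$. Only one spectrum attains it. That spectrum is an infinite tower, and (2) holds for it asymptotically.

In section 4 we show that the least relative error on $Q^2\ge Q_0^2$ is $e^{-\pi\ell_*\kappa+o(\kappa)}$, where $\kappa$ is defined there.

In section 5 we calculate $\ell_*$ for heavy quarks and obtain the allowed region.

The methods adapt known ideas: Krein's extension of positive-definite functions [14], local inverse spectral theory [15], and the Christoffel-function argument for the spacing of zeros [16]. Our results are theorems on the matching problem of [2]. They do not give a more precise numerical value of $G$, $m_c$ or $m_b$ than [3–6].

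## 2 How far is the OPE compatible with a positive spectrum?

Put $t=4m^2$, $v=(1-t/s)^{1/2}$ and $\rho=R^{PT}/3Q_a^2$, where $Q_a$ is the quark charge. We assume only that $\rho$ is positive and bounded for $s>t$ and has a positive limit at infinity. This covers the Born density $\rho_0=v(3-v^2)/2$ and the Coulomb-resummed density of [2]. Up to a subtraction,

$$4\pi^2\Pi_{\rm OPE}=\int_t^\infty\frac{\rho\,ds}{s+Q^2}+4\pi^2G\,P(Q^2),\qquad G\ne0. \tag{4}$$

Eq. (20) of [3] gives the first of the following forms of $P$:

$$P=-\frac{t^2}{12}\int_t^\infty\frac{ds}{s^3v}\left[\frac{3}{4(s+Q^2)^2}+\frac{s}{(s+Q^2)^3}\right]=-\frac12\int_t^\infty\frac{sv\,ds}{(s+Q^2)^4}. \tag{5}$$

The second follows by parts, using $\rho_0'=3t^2/(4s^3v)$ and $(2sv)'=2\rho_0+t^2/(s^2v)$. Three more integrations by parts give the condensate term as a Hadamard finite-part (f.p.) integral with density

$$\rho_G=-\frac{\pi^2Gt^2(2s-t)}{8(sv)^5}. \tag{6}$$

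The measured resonances lie at $s_j=M_j^2$, with $t<s_0<\dots<s_{N-1}<s_*$. Their residues are $F_j=3\pi\Gamma_j^{ee}M_j/(Q_a^2\alpha^2)$. Above $s_*\ge t$ the spectrum is unknown. We allow $N=0$. Define

$$p^2=s-s_*,\qquad k^2=s-t=p^2+b,\qquad y=Q^2+s_*,$$

$$T[f]=\frac1Z\left\{{\rm f.p.}\int_t^\infty(\rho+\rho_G)f\,ds-\sum_{j<N}F_jf(s_j)\right\}, \tag{7}$$

where $Z$ is a normalization constant.

The unknown part of the spectrum is $Z\mu$, where $\mu$ is any positive measure on $p\ge0$ with $\int d\mu/(1+p^4)<\infty$. The violation of the OPE is

$$E(y)=(\mu-T)\left[\frac1{p^2+y}\right]=\frac{4\pi^2}{Z}(\Pi-\Pi_{\rm OPE}). \tag{8}$$

The subtraction constant in (8) is free. Our lower bounds hold for every choice of it.

We treat two cases.

**A. Fixed mass.** Here $Z=2\rho(\infty)$, and we write $\mathcal T=T$ and $d=1$.

**B. Heavy quarks.** Here $\rho=\rho_0$, as in the comparison made in [2], and $Z=3/2m$. With $z=k^2/t$,

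$$\frac{(\rho_0+\rho_G)\,ds}{Z}=\left[k^2\frac{1+2z/3}{(1+z)^{3/2}}-\frac c{k^4}\frac{1+2z}{(1+z)^{5/2}}\right]dk,\qquad c=\frac{\pi^2m^2G}{3}. \tag{9}$$

We let $m\to\infty$ with $c$, $b$, $k_j$ and $w_j=F_j/Z$ fixed. Up to a choice of units, this is the limit of small quark velocities. We write $d=2$ and denote the limit of $T$ by

$$\mathcal T[f]={\rm f.p.}\int_0^\infty(k^2-ck^{-4})f\,dk-\sum_{j<N}w_jf(k_j). \tag{10}$$

In both cases, for every $K>0$ and every even function $\Phi(p)$ holomorphic in a large enough disc,

$$\mathcal T[\Phi]=S_K[\Phi]+\int_K^\infty\omega\,\Phi\,dp,\qquad |S_K[\Phi]|\le C\max_{|p|\le R_K}|\Phi|,\qquad \frac{\omega(p)}{p^d}\to1. \tag{11}$$

### 2.1 Test functions

Let $V_\ell$ be the space of real even entire functions of $p$, of exponential type at most $2\ell$, with

$$\|\Phi\|=\int_0^\infty(1+p^d)|\Phi|\,dp<\infty .$$

Let $V_\ell^+$ consist of those that are nonnegative for real $p$. By the Paley–Wiener theorem, $\Phi=\Phi*\psi$ for a fixed Schwartz function $\psi$. Hence, uniformly for bounded $\ell$,

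$$\|\Phi\|_X\equiv\sum_{n\ge0}(1+n)^d\max_{[n,n+1]}|\Phi|\le C\|\Phi\|,\qquad|\Phi(p)|\le C\|\Phi\|e^{2\ell|{\rm Im}\,p|}. \tag{12}$$

Call a positive measure *moderate* if its mass on $[n,n+1]$ is at most $C(1+n)^d$. By (12), $\mathcal T$ and all moderate measures are continuous on $V_\ell$.

Let $B\ge0$ be an even Schwartz function of small exponential type, maximal at $0$, with $B\ge1$ on $[-1,1]$. A multiple of the squared Fourier transform of a narrow bump has these properties. Put $B_n(p)=B(p-n)+B(p+n)$. Then $\|B_n\|\le C(1+n)^d$ and $\mathcal T[B_n]\to\infty$.

As $\lambda\uparrow1$, the function $\Phi(\lambda p)B((1-\lambda)p)/B(0)$ tends to $\Phi$ in norm. So Schwartz functions of type less than $2\ell$ are dense in $V_\ell$, and the nonnegative ones are dense in $V_\ell^+$.

We shall use Akhiezer's theorem [17]: an entire function of type at most $2\ell$, bounded and nonnegative on the real axis, equals $|A|^2$ there, with $A$ entire of type at most $\ell$. Split $A$ into its real, imaginary, even and odd parts. This shows that every $\Phi\in V_\ell^+$ is a sum of at most four squares $H^2\in V_\ell^+$, with each $H$ real and either even or odd.

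### 2.2 Representation by a measure

Let $U$ be a bounded linear functional on $V_\ell$ that is nonnegative on $V_\ell^+$. With $\Phi_+=\max(\Phi,0)$, we have

$$\Phi\le\sum_n\Big(\max_{[n,n+1]}\Phi_+\Big)B_n ,$$

and the sum belongs to $V_\ell$. Therefore $U[\Phi]\le C\|\Phi_+\|_X$.

The right-hand side is sublinear. The Hahn–Banach theorem extends $U$, with the same bound, to all continuous functions on $[0,\infty)$ of finite $X$-norm. The bound makes the extension positive. By Riesz's theorem, **$U$ is represented by a moderate measure**. Its constant depends only on $\ell$ and the norm of $U$.

### 2.3 Compactness

Suppose $\Phi_n\in V_{\ell_n}^+$, $\ell_n\to\ell$, $\|\Phi_n\|=1$ and $\limsup\mathcal T[\Phi_n]\le0$. By (12), a subsequence converges locally uniformly to some $\Phi\in V_\ell^+$. Choose $K$ so that $\omega\ge(1+p^d)/2$ for $p\ge K$. Fatou's lemma in (11) gives $\mathcal T[\Phi]\le0$.

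If $\Phi$ were zero, then $S_K[\Phi_n]\to0$ and all the norm would lie in $p>K$. This would give $\liminf\mathcal T[\Phi_n]\ge1/2$. Thus **there is a nonzero $\Phi\in V_\ell^+$ with $\mathcal T[\Phi]\le0$.**

### 2.4 The critical length

Define

$$\ell_*=\sup\{\ell:\ \mathcal T\ge0\ \text{on}\ V_\ell^+\}. \tag{13}$$

We have $\ell_*>0$. Otherwise 2.3 would give a nonzero integrable function of type zero, which is impossible.

We also have $\ell_*<\infty$. Test $\mathcal T$ on $\Psi(\lambda k)$ with $\lambda\to\infty$. The perturbative and resonance terms stay bounded. The condensate term is a positive constant times

$$-G\lambda^3\Big({\rm f.p.}\int_0^\infty\Psi(k)k^{-4}dk+o(1)\Big).$$

This finite part is positive for $\Psi=k^4B$. For $\Psi=k^2B$ it equals $\int_0^\infty(B-B(0))k^{-2}dk<0$. For either sign of $G$, one of these choices makes $\mathcal T$ negative.

By density, $\mathcal T\ge0$ on $V_{\ell_*}^+$. Below $\ell_*$ positivity is strict:

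$$\mathcal T[\Phi]\ge\sigma\|\Phi\|\quad\text{on }V_\ell^+,\qquad \sigma=\sigma(\ell)>0,\quad \ell<\ell_*. \tag{14}$$

Indeed, suppose (14) fails. Then 2.3 gives a nonzero $\Phi\in V_\ell^+$ with $\mathcal T[\Phi]\le0$. It must vanish on the support of any measure representing $\mathcal T$ on $V_{\ell_*}$. Taking $B$ of type below $2(\ell_*-\ell)$, we get $\mathcal T[p^{2n}B\Phi]=0$ for all $n$. Now use (11) with $K$ as in 2.3 and $R_K\ge K$. The first term is $O(R_K^{2n})$, while the second exceeds a positive constant times $(2R_K)^{2n}$. This is a contradiction.

## 3 The infinite tower as the optimal spectrum

### 3.1 Existence, discreteness and uniqueness

By 2.2, some moderate measure $\mu_*$ represents $\mathcal T$ on $V_{\ell_*}$. Apply 2.3 with $\ell_n\downarrow\ell_*$. It gives a nonzero $\Phi_*\in V_{\ell_*}^+$ with $\mathcal T[\Phi_*]\le0$.

Every representing measure is therefore supported on the zeros of $\Phi_*$, so it is discrete. Let $p_j$ be such a zero, of order $n_j$ in the variable $p^2$. The function $\Phi_*/(p^2-p_j^2)^{n_j}$ belongs to $V_{\ell_*}$ and vanishes at all the other zeros. It fixes the mass $\mu_j$ at $p_j$, so $\mu_*$ is unique. It has infinitely many atoms, because $\mathcal T[B_n]\to\infty$.

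### 3.2 The remainder

Take case A and put $D=\mu_*-T$. Let $\beta(p)$ be the Fourier transform of a smooth even function that is positive on $(-2\ell_*,2\ell_*)$ and zero elsewhere. Then $\ln\beta(i\sqrt y)\sim2\ell_*\sqrt y$. The function

$$g_y(p)=\frac{1-\beta(p)/\beta(i\sqrt y)}{p^2+y}$$

is entire, and $g_y-g_{y'}\in V_{\ell_*}$. Hence $D[g_y-g_{y'}]=0$. With a suitable subtraction constant,

$$E(y)=\frac{D[\beta/(p^2+y)]}{\beta(i\sqrt y)},\qquad |E(y)|\le e^{-2\ell_*\sqrt y\,(1+o(1))}. \tag{15}$$

Conversely, suppose some spectrum $\mu$ has $|E(y)|\le Ce^{-2\ell\sqrt y}$ for large $y$. The function $E(\zeta^2)$ is holomorphic and polynomially bounded for ${\rm Re}\,\zeta\ge R_K+1$. Apply the Phragmén–Lindelöf principle to the upper and lower quadrants of this half-plane. It gives $|E(\zeta^2)|\le C|\zeta|^ne^{-2\ell\,{\rm Re}\,\zeta}$ for some $n$.

For a Schwartz function $\Phi\in V_\ell$, Cauchy's formula on the strip $|{\rm Re}\,\zeta|<L$ gives

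$$\Phi(p)=\frac1{\pi i}\int_{L-i\infty}^{L+i\infty}\frac{\zeta\,\Phi(i\zeta)\,d\zeta}{p^2+\zeta^2},\qquad \int_{L-i\infty}^{L+i\infty}\zeta\,\Phi(i\zeta)\,d\zeta=0 .$$

The second identity removes the subtraction constant, so

$$(\mu-T)[\Phi]=\frac1{\pi i}\int_{L-i\infty}^{L+i\infty}\zeta\,\Phi(i\zeta)E(\zeta^2)\,d\zeta. \tag{16}$$

For every $n'$ we have $|\Phi(i\zeta)|\le C_{n'}|\zeta|^{-n'}e^{2\ell\,{\rm Re}\,\zeta}$. Letting $L\to\infty$ shows that (16) vanishes.

Testing on $B_n$ shows that $\mu$ is moderate. By density, $\mu$ represents $T$ on $V_\ell$, and so $\ell\le\ell_*$. If the assumed bound holds for every $\ell<\ell_*$, then $\mu$ represents $T$ on $V_{\ell_*}$, and $\mu=\mu_*$.

### 3.3 The widths

Choose a nonzero $H$ among the squares that make up $\Phi_*$. It vanishes at all atoms of $\mu_*$. Let $\mathcal H$ be the Hilbert space of real entire functions of type at most $\ell_*$ and of the same parity as $H$, with squared norm $\|H^2\|$. Let $\mathcal N$ be the subspace that vanishes at all atoms.

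For an atom $p_j>0$, divide $H$ by the full power of $p^2-p_j^2$ that it contains. Project the result onto $\mathcal N^\perp$ and normalize it. The resulting function $H_j$ vanishes at every atom except $p_j$.

Any weak limit point of the $H_j$ lies in both $\mathcal N$ and $\mathcal N^\perp$. So $H_j\to0$ weakly, and hence locally uniformly. By (11),

$$\mu_jH_j(p_j)^2=\mathcal T[H_j^2]\to1 .$$

Write $H_j=H_j*\psi$, where $\psi$ is a Schwartz function whose Fourier transform equals $1$ on $[-\ell_*,\ell_*]$. The Cauchy–Schwarz inequality gives $\limsup p_j^dH_j(p_j)^2\le\int\psi^2$. The right-hand side can be taken arbitrarily close to $\ell_*/\pi$. Thus

$$\liminf\mu_j/p_j^d\ge\pi/\ell_*. \tag{17}$$

Now let $\nu$ be any limit point of the shifted measures $p_j^{-d}\mu_*(p_j+\cdot)$. Its mass on unit intervals is bounded. Test $\mu_*$ on symmetrized translates of a Schwartz function of type at most $2\ell_*$. This shows that $\nu$ integrates such functions exactly as Lebesgue measure does. By approximation, the same holds for

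$$\left(\frac{\sin\ell_*(x-x_0)}{\ell_*(x-x_0)}\right)^2,$$

whose integral is $\pi/\ell_*$.

Take $x_0=0$. By (17), $\nu$ already has mass $\pi/\ell_*$ at the origin, so it is supported on the lattice $\pi\mathbb Z/\ell_*$. Taking $x_0$ at each lattice point shows that each has mass $\pi/\ell_*$. By (17) again, exactly one atom tends to each lattice point, and there are no others nearby. Therefore

$$p_{j+1}-p_j\to\pi/\ell_*,\qquad\mu_j\sim\pi p_j^d/\ell_* .$$

In case A this says $F_j\sim\rho(s_j)(s_{j+1}-s_j)$. We have proved the following.

**Result 1.** *Fix $m$, $G\neq0$, $s_*$ and the measured resonances. Every positive spectrum satisfies*

$$\limsup_{Q\to\infty}Q^{-1}\ln|\Pi-\Pi_{\rm OPE}|\ge-2\ell_*. \tag{18}$$

*Equality holds for exactly one spectrum. It is an infinite tower of narrow mesons, with*

$$M_{j+1}-M_j\to\frac\pi{\ell_*},\qquad\Gamma_j^{ee}\sim\frac{2\alpha^2}{9\pi}R^{PT}(M_j^2)\,(M_{j+1}-M_j). \tag{19}$$

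In particular, no spectrum with a plateau is optimal. The conditions imposed in [2] on the $1/Q^2$ and $1/Q^4$ terms hold exactly, as do all their higher analogues. The measured masses and widths need no adjustment.

## 4 The accuracy on a half-line

The criterion of [2] is the relative error

$$\epsilon(\mu)=\sup_{Q^2\ge Q_0^2}\frac{|\Pi-\Pi_{\rm OPE}|}{|GP|}.$$

Let $\epsilon_*$ be its infimum over all positive spectra, and put $\kappa^2=Q_0^2+s_*$. We study $\kappa\to\infty$. In case A this means $Q_0\to\infty$. In case B it means $m\to\infty$ at fixed $Q_0^2/4m^2\in(-1,0]$, which includes the window $Q^2\ge0$.

By (5), $y^2|P|$ lies between two positive constants on the window. So $\epsilon(\mu)$ agrees, up to constants and powers of $\kappa$, with

$$\delta(\mu)=\sup_{y\ge\kappa^2}y^2|E(y)|.$$

Introduce $p=\kappa\sinh x$, $\xi=\kappa x$ and $h=e^{-x^2}$. The strip $|{\rm Im}\,x|<\pi/2$ maps onto the $p$-plane cut along $\pm i[\kappa,\infty)$. For test functions of $\xi$, write the exact functional (7) as

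$$T[\Phi]=S_{\kappa,K}[\Phi]+\int_K^\infty\omega_\kappa\Phi\,d\xi .$$

On compact sets, $\xi\to p$, $h\to1$ and $z\to0$ uniformly. Hence, with $R_K$ enlarged if necessary,

$$\big|S_{\kappa,K}[h^{\pm1}\Phi]-S_K[\Phi]\big|\le o(1)\max_{|\xi|\le R_K}|\Phi|. \tag{20}$$

Also, for each $\eta>0$, all large $K$ and all large $\kappa$,

$$(1-\eta)\,\xi^dh\le\omega_\kappa\le(1+\eta)\,\xi^d/h\qquad(\xi\ge K). \tag{21}$$

To check (21), drop factors that tend to $1$ uniformly as $K,\kappa\to\infty$.

- In case A, $\omega_\kappa/\xi$ becomes $\sinh x\cosh x/x$.
- In case B, $\omega_\kappa/\xi^2$ becomes $r\sinh^2x\cosh x/x^2$, where $r=(1+2z/3)(1+z)^{-3/2}$. Here $(t/s)^{3/2}\le r\le1$ and $s\le s_*\cosh^2x$, with $s_*/t\to1$.

In both cases (21) follows from $1\le\sinh x/x\le e^{x^2/6}$ and $\cosh x\le e^{x^2/2}$.

### 4.1 The lower bound

Take $\Phi\in V_\ell$. As a function of $p^2$, $f=h\Phi(\xi)$ is holomorphic off $(-\infty,-\kappa^2]$ and decreases faster than any power. Cauchy's formula gives

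$$f=\int_{\kappa^2}^\infty\frac{\phi(y)\,dy}{p^2+y},\qquad\int\phi\,dy=0 .$$

On the cut, ${\rm Im}\,\xi=\pm\pi\kappa/2$. Therefore

$$|\phi(\kappa^2\cosh^2u)|\le C\,e^{\pi\ell\kappa-u^2}\sup_{\mathbb R}|\Phi| .$$

Since $(\mu-T)[f]=\int\phi E\,dy$, we obtain

$$\big|\mu[h\Phi]-T[h\Phi]\big|\le C\,e^{\pi\ell\kappa}\,\delta(\mu)\sup_{\mathbb R}|\Phi|. \tag{22}$$

By (20) and (21), $T[h\Phi]\to\mathcal T[\Phi]$. For $\ell>\ell_*$, choose $\Phi\in V_\ell^+$ with $\mathcal T[\Phi]<0$. Since $\mu[h\Phi]\ge0$, every spectrum obeys $\delta(\mu)\ge C^{-1}e^{-\pi\ell\kappa}$ for large $\kappa$.

### 4.2 A spectrum that attains the bound

Fix $\ell'<\ell<\ell_*$ and $\theta<\pi/2$. Put $\eta=\sigma/4$, with $\sigma$ from (14). Choose $K\ge1$ so that (21) holds and $|\omega/p^d-1|\le\eta$ for $p\ge K$. The functional

$$U[\Phi]=S_{\kappa,K}[\Phi/h]+(1-2\eta)\int_K^\infty\xi^d\Phi\,d\xi$$

differs from $\mathcal T$ on $V_\ell$ by at most $(3\eta+o(1))\|\Phi\|$. By (14) it is nonnegative on $V_\ell^+$ for large $\kappa$. By 2.2 it is represented by a measure $\nu_\kappa$, moderate uniformly in $\kappa$. Define

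$$\mu=h\nu_\kappa+\big[\omega_\kappa-(1-2\eta)\xi^dh\big]\Theta(\xi-K)\,d\xi. \tag{23}$$

By (21), the bracket is at least $\eta\,\xi^dh$, so $\mu$ is positive. Moreover $(\mu-T)[f]=D[hf]$, where now $D=\nu_\kappa-U$. This functional annihilates $V_\ell$ and satisfies

$$|D[\Psi]|\le C\max_{|\xi|\le R_K}|\Psi|+C\sup_{\xi\ge0}(1+\xi)^4|\Psi| .$$

Let $\Psi$ be real, even and holomorphic for $|{\rm Im}\,x|\le\theta$, with $|\Psi|\le Ce^{-({\rm Re}\,x)^2/2}$ there. Shift the contour in its Fourier transform with respect to $\xi$. At frequency $\tau$, the transform and its first four derivatives are $O(\kappa^5e^{-\theta\kappa|\tau|})$.

Split the transform with a smooth even cutoff, equal to $1$ for $|\tau|\le2\ell'$ and to $0$ for $|\tau|\ge2\ell$. The low-frequency part lies in $V_\ell$ and is annihilated. The rest gives

$$|D[\Psi]|\le C\kappa^5e^{-2\ell'\theta\kappa}. \tag{24}$$

Now write

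$$\frac1{p^2+y}=\frac1y-\frac{\kappa^2}{y^2}f_y,\qquad f_y=\frac{\sinh^2x}{1-\lambda+\lambda\cosh^2x},\qquad\lambda=\frac{\kappa^2}y\in(0,1].$$

In the strip, $\cosh^2x$ stays away from zero and inside the sector $|\arg|\le2\theta$. The denominator of $f_y$ is therefore bounded away from zero, uniformly in $\lambda$. So (24) applies to $h$ and to $hf_y$, and

$$E(y)=\frac{D[h]}y+O\!\left(\frac{\kappa^7e^{-2\ell'\theta\kappa}}{y^2}\right).$$

Subtract from $\mu$ the constant density $D[h]$ on $K\le\xi\le K+1$. By (24) this preserves positivity for large $\kappa$. It cancels the $1/y$ term and leaves

$$\delta(\mu)\le C\kappa^7e^{-2\ell'\theta\kappa}.$$

Here $\ell'$ is arbitrarily close to $\ell_*$, and $\theta$ is arbitrarily close to $\pi/2$.

It remains to turn $\mu$ into a tower. Divide the $s$-axis into intervals of length $\Delta$, and move the mass of each interval to its centroid. At fixed $\kappa$, the mass below $s$ is $O(s)$. Taylor's formula then shows that $E$ changes by $O(\Delta^2/y^2)$, which is negligible for small $\Delta$.

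Any such tower can be written in the form (2). One interpolates it by a smooth increasing function $s(j)$ with slopes $s'(j)=F_j/\rho(s_j)$.

### 4.3 Nearly optimal spectra

Suppose $\kappa^{-1}\ln\delta(\mu_\kappa)\to-\pi\ell_*$. Apply (22) to the functions $B_n$. It shows that the measures $h\mu_\kappa$ are uniformly moderate.

By (22) again, each of their limit points represents $\mathcal T$ on $V_\ell$ for all $\ell<\ell_*$. By density and 3.1, the limit point is $\mu_*$. We have proved the following.

**Result 2.** *In both cases A and B, with the measured resonances included exactly,*

$$\lim_{\kappa\to\infty}\kappa^{-1}\ln\epsilon_*=-\pi\ell_*. \tag{25}$$

*This exponent is attained by infinite towers of the form (2). Every family of spectra that attains it converges weakly, on bounded intervals of $p$, to the tower $\mu_*$.*

## 5 Explicit calculations and results

Result 2 fixes the allowed region. Take the tolerance $\epsilon=e^{-\pi\ell\kappa}$. For large $\kappa$, a choice of parameters is allowed if $\ell_*>\ell$ and excluded if $\ell_*<\ell$. The condition $\ell_*\ge\ell$ is a family of inequalities linear in $G$. At each $m$ it therefore defines an interval of $G$, possibly empty.

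In case B these inequalities are explicit. By 2.1 it suffices to test squares $H^2$. Put $\hat u(k)=\int_0^\ell u(x)\sin kx\,dx$. By the Paley–Wiener theorem:

- the even functions are $H=\hat u/k$, with $u\in L^2(0,\ell)$;
- the odd functions are $H=p\hat u/k$, with $u'\in L^2$ and $u(0)=u(\ell)=0$.

The finite parts of $\int_0^\infty k^{-4}\cos kx\,dk$ and $\int_0^\infty k^{-6}\cos kx\,dk$ are $\pi|x|^3/12$ and $-\pi|x|^5/240$. Introduce the kernels

$$W_3=\frac{(x+x')^3-|x-x'|^3}{12},\qquad W_5=\frac{(x+x')^5-|x-x'|^5}{240}.$$

Substitution in (10) shows that $\ell\le\ell_*$ **if and only if**, for all $u$ in the respective classes,

$$I[u]\equiv\int_0^\ell u^2-c\langle u,W_5u\rangle-\frac2\pi\sum_{j<N}w_j\frac{\hat u(k_j)^2}{k_j^2}\ge0, \tag{26}$$

$$\int_0^\ell u'^2+c\langle u,W_3u\rangle-\frac2\pi\sum_{j<N}w_j\hat u(k_j)^2-b\,I[u]\ge0. \tag{27}$$

Direct integration on $(0,1)$ gives

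$$\langle x^i,W_5x^j\rangle=\frac{A_i+A_j}{120(i+j+7)},\qquad A_j=\frac5{j+2}+\frac{10}{j+4}+\frac1{j+6},$$

$$\langle x^i,W_3x^j\rangle=\frac{J_i+J_j}{6(i+j+5)},\qquad J_j=\frac3{j+2}+\frac1{j+4},$$

$${\rm tr}\,W_5^2=\frac{251}{467775},\qquad{\rm tr}\,W_3^2=\frac{19}{630}.$$

**The best accuracy without resonance data.** Take $N=0$, $b=0$ and $G>0$. Let $1/\Lambda$ be the largest eigenvalue of $W_5$ on $(0,1)$. It is at most $({\rm tr}\,W_5^2)^{1/2}$. It is at least $73/3168$, the Rayleigh quotient of $u=x^2$. Hence

$$43.16<\Lambda<43.40. \tag{28}$$

Condition (26) reads $c\ell^6\le\Lambda$. Since $\int u'^2\ge(\pi/\ell)^2\int u^2$, condition (27) holds whenever $c\ell^6\le\pi^2(630/19)^{1/2}$. This number exceeds $56$, so (27) adds nothing. Therefore

$$\ell_*=\left(\frac{3\Lambda}{\pi^2m^2G}\right)^{1/6}.$$

On the window $Q^2\ge0$ we have $\kappa=2m$, and (25) becomes

$$\epsilon_*=\exp\left[-(C_*+o(1))\left(\frac{m^4}G\right)^{1/6}\right],\qquad C_*=2\pi\left(\frac{3\Lambda}{\pi^2}\right)^{1/6}. \tag{29}$$

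By (28), $9.64<C_*<9.66$.

**Bounds on the condensate.** The resonance terms in (26) are negative, so $c\ell^6\le\Lambda$ is necessary for any data.

For a lower bound, let $M_0$ be the lightest mass and put $b_0=M_0^2-4m^2$. The function $(k^2-b_0)\hat u^2/k^2$ is nonnegative on the whole spectrum. So (27) is also necessary with $b=b_0$ and the resonance terms omitted.

Take $u=(x/\ell)(1-x/\ell)$. At $\ell=1$, the formulas above give $\langle u,W_3u\rangle=263/90720$ and $\langle u,W_5u\rangle=2441/9979200$. The allowed region therefore lies within

$$\frac{b_0\ell^2-10}{\dfrac{263}{3024}+\dfrac{2441}{332640}\,b_0\ell^2}\ \le\ \frac{\pi^2m^2G\,\ell^6}{3}\ \le\ \Lambda. \tag{30}$$

Without resonance data, the upper bound is attained. Suppose next that only the gap up to $M_0$ is known. Then (26) and (27) admit $G=0$ exactly when $b_0\ell^2\le\pi^2$. On $Q^2\ge0$, the gap alone thus forces a positive condensate only at tolerances finer than $\exp[-(\pi^2+o(1))/v_0]$, where $v_0=\sqrt{b_0}/M_0$.

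**Consequences for the range (3).** We have shown that $\ell_*>0$ for every $G\ne0$ and every finite set of resonances. Any fixed tolerance, including 20%, is therefore met for every such $G$ once $\kappa$ is large enough. The conditions at $Q^2\to\infty$ do not restrict $G$ at all. In [2] they yield a value of $G$ because the Euler–Maclaurin and Taylor series for the unobserved levels are truncated.

**Scope.** Result 1 holds at the physical quark masses. Result 2 and the region (26)–(30) are asymptotic in $\kappa$, and we have not bounded their corrections for the particular $J/\psi$ and $\Upsilon$ windows of [2]. All statements refer to the expansion (4). The QCD correlator also contains operators of higher dimension, so $\mu_*$ is the best spectrum for (4), not a prediction of the physical high excitations.
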